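\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\grad}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Sharp homogenization rate for shape optimizers]{The sharp rate of homogenization for principal Dirichlet eigenvalue shape optimizers}
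\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the minimizers of the principal Dirichlet eigenvalue of a periodic elliptic operator approach an ellipsoid as their volume $m$ grows. A set with scaled eigenvalue deficit $\delta$ is, in relative measure, within $C(\delta^{1/2}+m^{-1/d})$ of an ellipsoid, and the optimal eigenvalue converges at the rate $m^{-1/d}$. There are no logarithmic factors, the coefficients are only measurable, and every exponent is optimal. This doubles the exponent in Feldman's estimate for the optimal shapes. The proof builds a first variation formula out of lattice translations which are almost tangent to the free boundary.
\end{abstract}
\maketitle

\section{Introduction}
Let $d\ge2$ and let $a(x)$ be a measurable, symmetric, $\Z^d$-periodic matrix field with $\Lambda^{-1}I\le a\le\Lambda I$. For a set $V\subset\R^d$ of finite measure put
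\[
\lambda_1(V,a)=\inf\Big\{\int a\grad v\cdot\grad v:\ v\in H^1(\R^d),\ \|v\|_{L^2}=1,\ v=0\text{ a.e. outside }V\Big\}.
\]
Let $\bar a$ be the homogenized matrix. At fixed volume, $\lambda_1(\cdot,\bar a)$ is minimized by the \emph{$\bar a$-ellipsoids}, the images of balls under $\bar a^{1/2}$. We ask how close the minimizers of $\lambda_1(\cdot,a)$ with large volume $m$ are to such an ellipsoid.

For Lipschitz $a$, Feldman \cite{F} proved that the scaled optimal eigenvalue converges at the rate $m^{-1/d}(\log m)^p$ for every $p>d+4$. He deduced that the optimal sets converge in measure at the square root of this rate. He left open whether these rates are optimal, and whether minimizers do better than the square root \cite[Remark 1.3]{F}. We settle both questions.

As in \cite{F}, we begin with the augmented functional $J_\mu(V,a)=\lambda_1(V,a)+\mu|V|$. Call $U$ a \emph{$\kappa$-minimizer} if
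\[
J_\mu(U,a)\le J_\mu(V,a)+\kappa\mu|U\Delta V|\quad\text{for all }V .
\]
Minimizers are the case $\kappa=0$.

\begin{theorem}\label{t.aug}
Let $E_\mu$ minimize $J_\mu(\cdot,\bar a)$, and assume $m=|E_\mu|\ge1$. If $U$ is a $\kappa$-minimizer with $0\le\kappa\le\frac1{10}$, then
\[
\inf_{x\in\R^d}\frac{|U\Delta(x+E_\mu)|}{m}\le C\big(\kappa+m^{-\frac1d}\big).
\]
If also $\kappa\le m^{-1/d}$, then $m^{2/d}|J_\mu(U,a)-J_\mu(E_\mu,\bar a)|\le Cm^{-1/d}$. The constant $C$ depends only on $d$ and $\Lambda$.
\end{theorem}

For the hard constraint we use the scaled deficit
\[
\delta_1(U,a)=|U|^{\frac2d}\Big(\lambda_1(U,a)-\inf_{|V|=|U|}\lambda_1(V,a)\Big).
\]

\begin{theorem}\label{t.main}
There is $C=C(d,\Lambda)$ such that, for every $m\ge1$ and every set $U$ with $|U|=m$,
\begin{equation}\label{e.main}
\inf_{E}\frac{|U\Delta E|}{m}\le C\Big(\delta_1(U,a)^{\frac12}+m^{-\frac1d}\Big),
\end{equation}
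where $E$ ranges over the $\bar a$-ellipsoids of volume $m$. Moreover
\begin{equation}\label{e.eig}
m^{\frac2d}\Big|\inf_{|V|=m}\lambda_1(V,a)-\min_{|V|=m}\lambda_1(V,\bar a)\Big|\le Cm^{-\frac1d}.
\end{equation}
\end{theorem}

The power of $\delta_1$ is optimal already for $a=I$, see \cite{BDPV}. The powers of $m$ are optimal too.

\begin{proposition}\label{p.sharp}
Let $a=I+\frac12\cos(2\pi x_1)\,e_2\otimes e_2$. There is $c>0$ such that, for large $m$, the left side of \eqref{e.eig} is at least $cm^{-1/d}$. So is the left side of \eqref{e.main}, for every $U$ with $|U|=m$ and $\delta_1(U,a)\le m^{-2/d}$.
\end{proposition}

\begin{remark}
For coefficients $a(x/\ep)$ and unit volume, \eqref{e.main} places the optimal sets within $C\ep$ of an ellipsoid. The bound in \cite{F} is $C\ep^{1/2}|\log\ep|^{p/2}$. Our estimate is in measure, and we do not claim it for the Hausdorff distance.
\end{remark}

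\begin{remark}
On a quasi-open set, our $\lambda_1$ is at most the eigenvalue defined through $H^1_0$. The two have the same infimum at each volume, because $\{v\ne0\}$ is quasi-open for $v\in H^1$. So Theorem \ref{t.main} also holds with the conventions of \cite{F}.
\end{remark}

\subsection{Summary of the paper}
Let $R\sim m^{1/d}$ and normalize the energy to be of order $R^d$. The boundary layer carries an energy of order $R^{d-1}$, while a smooth deformation of the boundary by one period costs only $R^{d-2}$. For this reason \eqref{e.main} cannot be obtained by inserting \eqref{e.eig} into the quantitative Faber--Krahn inequality. We prove an approximate Euler--Lagrange equation instead, and linearize it at the ellipsoid.

Smooth deformations do not respect the medium, so our competitors are glued together from lattice translates of the eigenfunction. A seam between two translates which differ by $k$ costs about $(k\cdot\nu)^2\log R$, where $\nu$ is the normal. Section \ref{s.log} uses the shortest $k$ and loses two logarithms. Section \ref{s.sharp} removes them. For deformations of short wavelength we use long vectors $k$ with $k\cdot\nu$ small. For long wavelengths we place each seam where $k\cdot\nu=0$, which leads to support functions of lattice polytopes. Section \ref{s.volume} treats the volume constraint.

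\subsection{Literature}
The closest work is \cite{F}. From it we take the plan of treating almost minimizers of $J_\mu$ first and reaching the hard constraint by a selection principle, an idea which goes back to \cite{CL,BDPV}. The proof in \cite{F} rests on the large scale free boundary regularity of \cite{Freg}; see \cite{AF} for two phases. We do not use that theory. For the combinatorial Laplacian on $\Z^d$, fluctuation estimates with the square root exponent are proved in \cite{CKLM}. For the eigenvalues of a fixed domain see \cite{KLS,Zh}.

Comparing a minimizer with the maximum and the minimum of its lattice translates is the basic device in the theory of plane-like minimizers \cite{Mo,CdlL}, applied to Bernoulli problems in \cite{V}. Lemma \ref{l.order} is an approximate form of the Birkhoff property from that theory. Lemma \ref{l.reg} follows Alt and Caffarelli \cite{AC}. Integer hulls of large convex bodies, which appear in Corollary \ref{c.long}, are studied in \cite{BL}.

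\section{Known results and preliminaries}

\subsection{Notation and conventions}
Constants are \emph{universal} if they depend only on $d$ and $\Lambda$. We write $A\lesssim A'$ for $A\le CA'$, and $A\lessapprox A'$ for $A\le C(\log R)^CA'$, with $C$ universal. The theorems are trivial for bounded $m$, so $R$ is always large.

After a linear change of variables, $\bar a=I$ and the period lattice is a lattice $\Gamma$ with basis $\gamma_1,\dots,\gamma_d$. The symbol $\dd$ stands for any of the differences $f(\cdot\pm\gamma_i)-f$. The corrector $\chi_q=q\cdot\chi$ is the periodic mean zero solution of $\dv a(q+\grad\chi_q)=0$. It is bounded, and $a(q+\grad\chi_q)-q$ is the divergence of a periodic skew matrix field in $L^2_{\rm loc}$, the flux corrector \cite{Sh}.

We write $\theta=x/|x|\in\Sp=\partial B_1$ and regard functions on $\Sp$ as $0$-homogeneous functions of $x$. The norm of $L^q(\Sp)$ is $\|\cdot\|_q$, and
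\[
\mathsf A_\omega f(\theta)=\omega^{1-d}\int_\Sp(1+|\theta-\theta'|/\omega)^{-d}|f(\theta')|\,d\theta' .
\]

Let $\varrho_r$ be an even mollifier supported in $B_r$. Let $\rho$ be the convolution of $\varrho_1$ with four copies of the normalized indicator of the centered period cell, and put $\av f=\rho*f$. If $g$ is periodic, then $\av g$ is its mean and $\av{xg}=x\av g$. Derivatives of $\av f$ of order $n\le3$ are combinations of local averages of $\dd^nf$. We set $\|f\|_x=\|f\|_{L^2(B_{C_0}(x))}$, where $C_0$ is ten times the diameter of the support of $\rho$.

Let $B=B_R$ have volume $m$, and let $\lambda_0=\lambda_1(B,I)$. Let $u_0$ be the entire radial solution of $\Delta u_0+\lambda_0u_0=0$ which is positive in $B$ and has $|\grad u_0|=1$ on $\partial B$. Put $p=\grad u_0$ and $S=\int_Bu_0^2\sim R^{d+2}$. By Rellich's identity $2\lambda_0S=d|B|$, so $B$ minimizes $J_\mu(\cdot,I)$ for $\mu=1/S$. We work with
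\[
\F(V)=S\lambda_1(V,a)+|V|,\qquad \F_0=S\lambda_0+|B| .
\]
The test function $u_0+\chi\cdot p$, with the corrector cut off at unit distance from $\partial B$, shows that $\F\le\F_0+CR^{d-1}$ on every translate of $B$.

\subsection{Results from the literature}
We use freely the estimates of Caccioppoli and De Giorgi--Nash--Moser, and the bounds of \cite{LSW} comparing Green functions with those of the Laplacian. We also use three further results.

The \emph{large scale Lipschitz estimate} \cite{AL,Sh} requires no smoothness of $a$. If $-\dv(a\grad w)=f$ in $B_r(x)$ and $r\ge2C_0$, then
\begin{equation}\label{e.AL}
\|\grad w\|_x\lesssim r^{-1-d/2}\|w\|_{L^2(B_r(x))}+r\|f\|_{L^\infty}.
\end{equation}

The \emph{quantitative Faber--Krahn inequality} \cite{BDPV} says that every open set $\Omega$ of finite measure has a ball $B'$ of the same volume with
\begin{equation}\label{e.FK}
|\Omega|^{2/d}\big(\lambda_1(\Omega,I)-\lambda_1(B',I)\big)\ge c_d\,|\Omega\Delta B'|^2/|\Omega|^2 .
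\end{equation}

The sets of finite measure form a complete metric space for the distance $|V\Delta V'|$. On this space $\F$ is lower semicontinuous, by the theorems of Rellich and Sobolev. So \emph{Ekeland's principle} \cite{Ek} gives, for every $V$ and $\kappa>0$, a $\kappa$-minimizer $U$ with
\begin{equation}\label{e.Ek}
\F(U)+\kappa|U\Delta V|\le\F(V).
\end{equation}

\subsection{Two elementary lemmas}
\begin{lemma}\label{l.corr}
If $-\dv(a\grad f)=g$ in $B'=B_{10C_0}(x)$ and $q=\grad\av f(x)$, then
\[
\|\grad f-q-\grad\chi_q\|_x\lesssim\ep:=\|\grad\dd f\|_{L^2(B')}+\|g\|_{L^\infty(B')}.
\]
\end{lemma}
\begin{proof}
Let $w(y)=f(y)-q\cdot y-\chi_q(y)$. By Poincar\'e's inequality, $\dd w=O(\ep)$ in $H^1$ near $x$. Let $\tilde w$ be the periodization of $\rho(x-\cdot)w$, multiplied by the volume of a cell. Then $\tilde w-w=O(\ep)$ in $H^1(B_{C_0}(x))$. For periodic $\psi$ we have $\av{a\grad w\cdot\grad\psi}=\dv\av{\psi a\grad w}+\av{g\psi}$, and the first term on the right is an average of $\psi a\grad\dd w$. Hence $|\av{a\grad\tilde w\cdot\grad\psi}|\lesssim\ep\|\psi\|_{H^1({\rm cell})}$. Take $\psi=\tilde w-\av{\tilde w}$.
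\end{proof}

For $\nu\in\Sp$ and $0<\omega\le1$ consider the Euclidean norm $|\xi|_{\nu,\omega}^2=(\xi\cdot\nu)^2+\omega^2|\xi|^2$. Let $b(\nu,\omega)$ be the largest successive minimum of $\Gamma$ in this norm. Then $\omega\lesssim b\lesssim1$, and every point is within distance $db$ of $\Gamma$. A Minkowski reduced basis $k_1,\dots,k_d$ satisfies \cite{Ca}
\begin{equation}\label{e.basis}
|k_i|_{\nu,\omega}\lesssim b(\nu,\omega),\qquad \sum|c_i||k_i|_{\nu,\omega}\lesssim\Big|\sum c_ik_i\Big|_{\nu,\omega}\quad(c\in\R^d).
\end{equation}
Doubling $\omega$, or moving $\nu$ by $\omega$, changes $b$ by a bounded factor.

\begin{lemma}\label{l.dio}
For $q\in[2d,4d]$ we have $\|b(\cdot,\omega)\|_q\lesssim\omega^{(d-1)/q}$.
\end{lemma}
\begin{proof}
By Mahler's transference theorem \cite{Ca}, the dual lattice has a vector $l\ne0$ of dual norm at most $C/b$. If $b>s$, this gives $|l|\le C/s$ and $\dist(l,\R\nu)\le C\omega/s$. Therefore
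\[
|\{b>s\}|\lesssim\sum_{0<|l|\le C/s}\Big(\frac{\omega}{s|l|}\Big)^{d-1}\lesssim\omega^{d-1}s^{-d}.
\]
Integrate against $s^{q-1}ds$ over $s\lesssim1$.
\end{proof}

\section{Estimates with a logarithmic loss}\label{s.log}

In this section and the next, $U$ is a $\kappa$-minimizer with $\kappa\le\frac1{10}$, and $\lambda=\lambda_1(U,a)$. Comparison with $B$ and the Faber--Krahn inequality give $|U|\sim R^d$ and $\lambda\sim R^{-2}$. Let $u\ge0$ be an eigenfunction with $\int u^2=S$. Then $U=\{u>0\}$ up to a null set, $\pi=\dv(a\grad u)+\lambda u$ is a nonnegative measure, and $u\lesssim R$. Put
\[
Q(f,g)=\int a\grad f\cdot\grad g-\lambda fg,\qquad Q(f)=Q(f,f),\qquad \J(f)=Q(f)+|\{f\neq0\}| .
\]
Suppose that $w$ vanishes outside $W$, and that $\int w^2=(1+\vartheta)S$ with $|\vartheta|\le\frac12$. Its Rayleigh quotient gives
\begin{equation}\label{e.Ray}
(1+\vartheta)\big(\F(W)-\F(U)\big)\le Q(w)+|W|-|U|+|\vartheta||W\Delta U| ,
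\end{equation}
and therefore
\begin{equation}\label{e.AM}
Q(w)+|W|-|U|\ge-2(\kappa+|\vartheta|)\,|W\Delta U| .
\end{equation}
In all applications $|\vartheta|\lesssim R^{-1-d/2}\|w-u\|_{L^2}\lesssim\|w-u\|_{L^\infty}/R$.

\subsection{Basic regularity}
Let $t(x)=1+\dist(x,\R^d\setminus U)$.

\begin{lemma}\label{l.reg}
\begin{enumerate}[label=(\roman*)]
\item The function $u$ is uniformly H\"older continuous on unit balls, and $u\sim\dist(\cdot,\R^d\setminus U)$. For $x\in\overline U$ and $r\le R$ we have $\pi(B_r(x))\lesssim r^{d-1}$ and $\sup_{B_r(x)}u\gtrsim r$.
\item $|\{0<u\le s\}|\lesssim sR^{d-1}$. For $r\le R$, an $r$-separated subset of $\partial U$ has at most $C(R/r)^{d-1}$ points.
\item $|\dd^nu(x)|+\|\grad\dd^{n-1}u\|_x\lesssim t(x)^{1-n}$ for $n=1,2,3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r\le cR$, and let $\psi$ be a cutoff function between $B_{r/2}(x)$ and $B_r(x)$. Taking $w=u+r\psi$ in \eqref{e.AM} gives the bound on $\pi$. By the Green function bounds, $u$ is then within $Cr$ of its $a$-harmonic replacement in any ball of radius $r$. De Giorgi's theorem gives H\"older continuity, and Harnack's inequality gives $u\lesssim\dist(\cdot,\R^d\setminus U)$.

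Suppose that $u\le\ep r$ in $B_r(x)$. Since $Q((1-\psi)u)=\int u^2a\grad\psi\cdot\grad\psi$, \eqref{e.AM} gives $|U\cap B_{r/2}(x)|\lesssim\ep^2r^d$. As $u$ is a subsolution, $u\lesssim\ep^2r$ in $B_{r/4}(x)$. For small $\ep$ this can be iterated at all points near $x$, so $u$ vanishes near $x$. With Harnack's inequality this proves (i).

For (ii) take $w=(u-s)_+$, which has $Q(w)\lesssim sR^{d-1}$. By (i), a ball of radius $r$ centered on $\partial U$ contains a ball of radius $cr$ in $\{0<u\le Cr\}$, and this gives the count. For (iii) apply \eqref{e.AL} and De Giorgi's theorem to $u$, $\dd u$ and $\dd^2u$ in turn, on $B_{t/4}(x)$. Where $t\lesssim1$, use Caccioppoli's inequality.
\end{proof}

Let $D(x)=1$ within distance $20C_0$ of $\partial U$. At the other points of $U$ let $D(x)=R^{-1}+\|\grad\dd u\|_{L^2(B_{10C_0}(x))}$, and let $D=0$ elsewhere. Integrals of functions of $t$, and measures of sets such as $\{t\le s\}$, are taken within $\{D>0\}$. We have $D\lesssim1/t$, so
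\[
R^{d-1}\lesssim\int D\lesssim R^{d-1}\log R .
\]
Put $\bar u=\av u$ and $\sigma=\av{a\grad u}$. With $q=\grad\bar u(x)$, Lemma \ref{l.corr} gives at $x$
\begin{equation}\label{e.hom}
\|\grad u-q-\grad\chi_q\|_x+|\sigma-q|+\big|\av{a\grad u\cdot\grad u}-|q|^2\big|+|\grad^2\bar u|\lesssim D .
\end{equation}
Choose a regular value $s_0\in(0,1)$ of $\bar u$, and set $z=(\bar u-s_0)_+$ and $Z=\{z>0\}$. Then $z$ is Lipschitz, $Z$ is smooth, $Z\Delta U$ lies within a bounded distance of $\partial U$, and $\int z^2=S+O(R^{d+1})$. The first variation of the homogenized energy at $z$ is
\[
\T(\Phi)=\int T:\grad\Phi,\qquad T=(|\grad z|^2-\lambda z^2+\one_Z)I-2\grad z\otimes\grad z .
\]

\subsection{Variations by lattice translations}
For $k\in\Gamma$ let $u_k=u(\cdot-k)$, and define $U_k$, $\pi_k$, $t_k$ in the same way. Put $v_k=u_k-u$. By Lemma \ref{l.reg},
\begin{equation}\label{e.vk}
|v_k|\lesssim|k|,\qquad\|\grad v_k\|_x\lesssim|k|/t,\qquad v_k=-k\cdot\grad\bar u+O(|k|^2/t).
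\end{equation}
For Lipschitz $\eta$ define
\[
\N_k(\eta)=Q(u+u_k,\eta v_k)+\int\eta(\one_{U_k}-\one_U).
\]
The first term equals $\int\eta(u\,d\pi_k-u_k\,d\pi)$. So $\N_k$ is \emph{local}: it depends only on the values of $\eta$ within distance $|k|$ of $\partial U$. Also $\N_{-k}(\eta(\cdot+k))=-\N_k(\eta)$.

\begin{lemma}\label{l.N}
If $0\le\eta\le1$, then
\begin{equation}\label{e.two}
\J(u+\eta v_k)-\J(u)\le\N_k(\eta)+\Lambda\int v_k^2|\grad\eta|^2+\big|\{0<\eta<1\}\cap(U\Delta U_k)\big| .
\end{equation}
Let $|k|\le cR$ and $\mathcal W_k=v_k^2(1/t+1/t_k)+\one_{U\Delta U_k}$. For all Lipschitz $\phi$ and all $\ep>0$,
\begin{equation}\label{e.N}
|\N_k(\phi)|\lesssim\int_{\{\phi\ne0\}}\Big(\ep+\frac{|\grad\phi|^2}\ep\Big)\mathcal W_k+\Big(\kappa+\frac{|k|}R\Big)\int_{U\Delta U_k}|\phi| .
\end{equation}
\end{lemma}
\begin{proof}
We have $Q(\eta v_k)=Q(v_k,\eta^2v_k)+\int v_k^2a\grad\eta\cdot\grad\eta$. The quantity $Q(v_k,fv_k)=\int f(u\,d\pi_k+u_k\,d\pi)$ increases with $f$, so we may replace $\eta^2$ by $\eta$. This proves \eqref{e.two}.

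For \eqref{e.N} it suffices, by symmetry, to bound $-\N_k(\phi)$ for $\phi\ge0$. Let
\[
\eta_s=(\ep t)^{-1}\big|[0,\phi]\cap[s,s+\ep t]\big|,\qquad\text{so that}\quad\int_\R\eta_s\,ds=\phi .
\]
Fix a point where $\phi>0$. There $|\grad\eta_s|\lesssim(|\grad\phi|+\ep)/(\ep t)$. Outside a set of $s$ of measure $2\ep t$, the function $\eta_s$ is identically $0$ or $1$ nearby, and $\eta_s=0$ unless $-\ep t\le s\le\phi$. Combine \eqref{e.two} for $\eta_s$ with \eqref{e.AM}, and integrate in $s$. Finally $t\lesssim1+v_k^2/t$ on $U\Delta U_k$, by Lemma \ref{l.reg}(i).
\end{proof}

Write $\phi^k=\av\phi(\cdot-k/2)$ and $\bar e=\av{a\grad u\cdot\grad u-\lambda u^2+\one_U}$. Expanding the definition of $\N_k$ gives $\N_k(\phi^k)=\int T_k\cdot\grad\phi$, where
\begin{equation}\label{e.Tk}
T_k(x)=k\int_{-1/2}^{1/2}\bar e(x+sk)\,ds+\av{v_ka\grad(u+u_k)}(x+k/2).
\end{equation}
By \eqref{e.hom}, $T_{\gamma_i}=T\gamma_i+O(D)$. Expand a field $\Phi$ in the basis $\gamma_i$ and take $\ep=\|\grad\Phi\|_{L^\infty}$ in \eqref{e.N}. We obtain
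\begin{equation}\label{e.Tlog}
|\T(\Phi)|\lesssim R^{d-1}\big(\|\grad\Phi\|_{L^\infty}\log R+(\kappa+R^{-1})\|\Phi\|_{L^\infty}\big).
\end{equation}

\subsection{Linearization at the ball}
By \eqref{e.hom}, $\F(U)\ge S\lambda_1(Z,I)+|Z|-CR^{d-1}\log R$. We use \eqref{e.FK} and the strict convexity of $r\mapsto S\lambda_1(B_r,I)+|B_r|$. For some translate $B'$ of $B$, the number $\xi=R^{-d}|U\Delta B'|$ then satisfies $\xi^2\lesssim\kappa\xi+R^{-1}\log R$. This proves Theorem \ref{t.aug} for $\kappa\ge R^{-1/4}$.

From now on $\kappa\le R^{-1/4}$, so $\xi\lesssim R^{-1/4}$. By Lemma \ref{l.reg}(i), $Z$ lies in the concentric ball of radius $R+R^{1-c}$. The Rayleigh quotient of $z$ is within a factor $1+CR^{-c}$ of the first eigenvalue of that ball. By the spectral gap and the Lipschitz bound, $z$ is uniformly close to its ground state. Put the origin at the barycenter of $Z$. For a universal $c_1\in(0,\frac14]$ we then have
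\[
\|z-u_0\one_B\|_{L^\infty}\le R^{1-c_1},\qquad\partial U\cup\partial Z\subset\{||x|-R|\le R^{1-c_1}\}.
\]
Let $h=z-u_0$ on $Z$. Integrals of $h$ and $\grad h$ are taken over $Z$. With $R_1=R^{1-c_1/2}$ define
\[
M=R^{1-d}|Z\Delta B|+R^{-d}\int_{B_{R-R_1}}|h|,\qquad X=R^{1-d}\int|\grad h|^2,\qquad\E=D+|\grad h|^2\one_Z .
\]
Let $\alpha\ge0$ be a function on $\Sp$. Integrate $\dv\big(\alpha h^2(|x|-R+R_1)_+\theta\big)$ over $Z$, and use that $h=-u_0$ on $\partial Z$. This gives
\begin{equation}\label{e.Poin}
R_1^{-2}\int_{Z\setminus B_{R-R_1}}\alpha h^2\lesssim\int\alpha|\grad h|^2+R^{-c_1/2}\int_{Z\Delta B}\alpha .
\end{equation}
In particular $\lambda_0\int h^2\lesssim R^{d-1-c_1}(M+X)$.

The radial function $q_0=1-|p|^2+\lambda_0u_0^2$ vanishes on $\partial B$ and has $\partial_rq_0=2(d-1)/R$ there. Also $\int_Bq_0=|B|$. Since $\int\grad z\cdot p=\lambda_0\int zu_0$, \eqref{e.hom} gives
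\begin{equation}\label{e.energy}
\begin{split}
\F(U)-\F_0&=\int\big(|\grad h|^2-\lambda_0h^2\big)+\int(\one_Z-\one_B)q_0+O\Big(\int D\Big)\\
&=(1+o(1))R^{d-1}X+O\Big(R^{d-1-c_1}M+\int D\Big).
\end{split}
\end{equation}
Comparing $U$ with $B$, we conclude that
\begin{equation}\label{e.X}
X\lesssim\log R+R^{-c_1}M .
\end{equation}
Next, $\T({\rm id})=d(|U|-|B|)-2S(\lambda-\lambda_0)+O(\int D)$, while $\F(U)-\F_0=|U|-|B|+S(\lambda-\lambda_0)$. Hence
\begin{equation}\label{e.lam}
S|\lambda-\lambda_0|\lesssim|\T({\rm id})|+\int\E+R^{d-1-c_1}M .
\end{equation}
Finally, for Lipschitz $\Phi$ and $\varphi=p\cdot\Phi$,
\begin{equation}\label{e.lin}
\begin{split}
\T(\Phi)={}&-2\int(\grad h\cdot\grad\varphi-\lambda_0h\varphi)+\int_Z\dv(q_0\Phi)\\
&+O\Big(\int_Z\big(|\grad h|^2+\lambda_0h^2+|\lambda-\lambda_0|z^2\big)|\grad\Phi|\Big).
\end{split}
\end{equation}
To see this, let $\tau(f,g)=(\grad f\cdot\grad g-\lambda_0fg)I-\grad f\otimes\grad g-\grad g\otimes\grad f$. On $Z$ we have
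\[
\tau(z,z)+I=\tau(h,h)+2\tau(z,u_0)+q_0I+2p\otimes p .
\]
Now integrate by parts, using $\dv\tau(f,u_0)=-(\Delta f+\lambda_0f)p$ and $\dv(q_0I+2p\otimes p)=0$.

\begin{lemma}\label{l.dual}
Let $1\le r\le R^{1/2}$. There is a function $\alpha\ge1$ on $\Sp$ with $\|\alpha\|_{4d}\lesssim1$, $\|\alpha\|_\infty\lesssim\log R$, and $\alpha(\theta)\lesssim\alpha(\theta')$ for $|\theta-\theta'|\le r/R$, and there is a field $\Phi$ with $|\grad\Phi|+|\Phi|/R\lesssim\alpha$, such that
\[
R^{d-1}M\lesssim|\T(\Phi)|+|\T({\rm id})|+\int\alpha\E+\sup_O|Z\Delta OZ| .
\]
The supremum is over rotations with $|O-I|\le r/R$.
\end{lemma}
\begin{proof}
Let $\bar h(\theta)=\int_0^\infty(\one_Z-\one_B)(s\theta)s^{d-1}ds$. Suppose a ray meets $B\setminus Z$. Beyond such a point $\partial_rz=\partial_rh-|p|$ has integral zero over $Z$. So the length of $Z\setminus B$ on this ray is at most $C\int|\grad h|^2ds$. Therefore
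\[
|Z\Delta B|\le\|\bar h\|_1+C\int\E .
\]
Let $g$ be the average of ${\rm sign}\,\bar h$ over the rotations in the statement. Then $\|\bar h\|_1\le\int(\one_Z-\one_B)g+\sup_O|Z\Delta OZ|$.

We solve the Robin problem
\[
-\Delta\psi-\lambda_0\psi=R^{-1}\one_{B_{R-R_1}}{\rm sign}\,h\ \text{ in }B,\qquad\partial_r\psi+\tfrac{d-1}R\psi=g+e\cdot\theta\ \text{ on }\partial B .
\]
Its kernel is spanned by the $\partial_iu_0$. Indeed $u_0$ is not in the kernel, and on spherical harmonics of degree $n\ge1$ the Dirichlet-to-Neumann eigenvalue of $\Delta+\lambda_0$ increases strictly with $n$. So the problem is solvable for some $e\in\R^d$ with $|e|\lesssim1$. By the choice of origin, $|\int(\one_Z-\one_B)\theta|\lesssim R^{-c_1}|Z\Delta B|$.

Let $\psi_0$ be harmonic, with Neumann datum ${\rm sign}\,\bar h$ minus its mean. By Calder\'on--Zygmund theory, the radial maximal function $\psi^*$ of $\grad\psi_0$ has $\|\psi^*\|_q\lesssim q$ for $q\ge2$. The difference between $\psi$ and the rotational average of $\psi_0$ solves a Robin problem with H\"older boundary datum, so we may take its gradient bounded. Thus $|\grad\psi|\lesssim\alpha:=1+\mathsf A_{r/R}\psi^*$ and $|\psi|\lesssim R$. Taking $q=\log R$ shows that $\alpha\lesssim\log R$.

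We now transplant $\psi$ to $Z$. Let $\eta$ be a radial cutoff function, equal to $0$ in $B_{R-R_1}$ and to $1$ outside $B_{R-R_1/2}$. For $x\in Z$ let $y(x)\in B$ be the point on the ray through $x$ with $u_0(y)=u_0(x)+\eta(x)h(x)$. Then $y=x$ in $B_{R-R_1}$ and $y=R\theta$ on $\partial Z$. In $Z\setminus B_{R-R_1}$ we have $|y|\ge R-R_1$ and $|\grad y-I|\lesssim|\grad h|+|h|/R_1\lesssim1$.

Let $\varphi=\psi\circ y$ in $Z$ and $\varphi=\psi(R\theta)$ outside. Let $\Phi=\eta'\varphi\,p/|p|^2$, where $\eta'$ is a radial cutoff function at scale $R$, equal to $1$ near $\partial B$ and supported where $|p|\ge\frac12$. Write ${\rm Err}$ for terms bounded by
\[
C\Big(\int\alpha\E+|\T({\rm id})|+R^{d-1-c}M\Big).
\]
Test the equation $\dv\sigma=-\lambda\bar u$ with $(1-\eta')\varphi\one_Z$. Together with \eqref{e.lin} and \eqref{e.lam} this gives
\[
-\tfrac12\T(\Phi)=\int(\grad h\cdot\grad\varphi-\lambda_0h\varphi)-\tfrac12\int_{\partial Z}q_0\Phi\cdot n+{\rm Err}.
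\]
The Piola transform $P={\rm adj}(\grad y)\grad\psi(y)$ satisfies $\dv P=\det(\grad y)\Delta\psi(y)$ and $|P-\grad\varphi|\lesssim\alpha|\grad y-I|$. By \eqref{e.Poin}, the first integral on the right equals
\[
R^{-1}\int_{B_{R-R_1}}|h|+\int_{\partial Z}hP\cdot n+{\rm Err}.
\]
On $\partial Z$ we have $hP\cdot n=-u_0\,\partial_r\psi(R\theta)(R/|x|)^{d-1}\theta\cdot n$ and $q_0\Phi=-q_0\psi(R\theta)\theta/|p|$. Both are given by radial fields which vanish on $\partial B$. The divergence theorem between $\partial Z$ and $\partial B$ yields
\[
-\tfrac12\T(\Phi)=R^{-1}\int_{B_{R-R_1}}|h|+\int(\one_Z-\one_B)g+{\rm Err}.
\]
Absorbing the term $R^{d-1-c}M$ finishes the proof.
\end{proof}

Take $r=1$ in Lemma \ref{l.dual}, and use \eqref{e.Tlog} and \eqref{e.X}. The result is
\begin{equation}\label{e.crude}
M\lesssim\log^2R+\kappa R .
\end{equation}
This proves Theorem \ref{t.aug} when $\kappa R\ge\log^5R$.

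\section{The sharp rate for the augmented functional}\label{s.sharp}

We now assume $\kappa R\le\log^5R$. By \eqref{e.crude}, \eqref{e.X} and \eqref{e.lam},
\[
M+X+R^3|\lambda-\lambda_0|\lessapprox1 .
\]
A quantity is \emph{negligible} if it is $O(R^{d-1-c})$ for a universal $c>0$. Powers of $\log R$ do not affect this notion. Fix $r_1=R^{c_2}$ and $r_0=r_1^{1/8}$, where $c_2\ll c_1$ is a small universal constant. Let $\zeta$ be a cutoff function, equal to $1$ on $\{t\le r_0\}$ and to $0$ on $\{t\ge2r_0\}$, with $|\grad^n\zeta|\lesssim r_0^{-n}$.

We record two consequences of the previous section. Apply \eqref{e.AL} to $v_{\gamma_i}+\gamma_i\cdot p(x)$. For $t(x)\ge C$ this gives
\begin{equation}\label{e.D}
D(x)\lesssim t^{-1-d/2}\|\grad h\|_{L^2(B_{t/4}(x))}+t^{-2}+R^{-1},
\end{equation}
and hence $\int_{\{t\ge s\}}(D-C/R)_+\lessapprox s^{-1/2}R^{d-1}$.

In $Z\cap\{|x|\ge(1-c)R\}$ we have $1\le-2\partial_rz+2|\grad h|^2$. Divide by $z$ and integrate along rays. For $f\ge0$ on $\Sp$ with $f\lessapprox1$ we get
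\begin{equation}\label{e.ray}
\int_{\{t\ge r_0,\ |x|\ge(1-c)R\}}\frac ft\lesssim R^{d-1}\|f\|_1\log R+\text{negligible}.
\end{equation}

Call $\alpha:\Sp\to[1,\infty)$ \emph{admissible} if $\|\alpha\|_{4d}\lesssim1$, $\|\alpha\|_\infty\lessapprox1$, and $\alpha(\theta)\lesssim\alpha(\theta')$ for $|\theta-\theta'|\le r_1/R$. The Hardy--Littlewood maximal function of an admissible function is admissible. By Lemma \ref{l.dio}, so is
\[
\B(\nu)=1+\sum_{1\le2^n\le r_1}b(\nu,2^{-n})\lesssim\log R .
\]

\subsection{Outline of the arguments}
This outline is the proof of Theorem \ref{t.aug}. The statements made in it are proved in the subsections that follow.

\medskip
{\bf Step 1.} (Ordering of the translates) Let $\{x_i\}$ be a maximal $r_1$-separated subset of $\partial U$, and let $\nu_i=-x_i/|x_i|$. Call $x_i$ \emph{ordered} if, for all $k\in\Gamma$ with $|k|\le200r_1$ and $k\cdot x_i\ge0$,
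\[
u\le u_k+r_1^{-1}\ \text{ in }B_{100r_1}(x_i),\qquad|(U\setminus U_k)\cap B_{100r_1}(x_i)|\le1 .
\]
Call $x_i$ \emph{good} if, in addition, $||x_i|-R|\le r_1$ and $\int_{B_{100r_1}(x_i)}|\grad h|^2\le r_1^{d-1/2}$.

\begin{lemma}\label{l.order}
\begin{enumerate}[label=(\roman*)]
\item At most $r_1^{-10}(R/r_1)^{d-1}$ points are not ordered.
\item If $x_i$ is ordered, then in $B_{30r_1}(x_i)$ the set $U$ lies between the half-spaces $\{\nu_i\cdot(x-x_i)>\pm C\}$. There $|v_k|\lesssim1+|k\cdot\nu_i|$ for $|k|\le60r_1$.
\item For $C\le H\le r_1$, the number of ordered points with $||x_i|-R|\ge H$ is $\lessapprox H^{-1}(R/r_1)^{d-1}$. The number of points which are not good is $\lessapprox r_1^{-1/2}(R/r_1)^{d-1}$.
\end{enumerate}
\end{lemma}

So the part of the layer $\{t\lesssim r_0\}$ near points which are not good is covered by a negligible number of cells. The good points are $r_1$-separated and lie within $r_1$ of $\partial B$. Sums over them are therefore bounded by integrals over $\partial B$. We use both facts without further comment.

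\medskip
{\bf Step 2.} (The boundary layer) Put $Y_k=v_k(a\grad u+a\grad u_k-2p)$. The point of the next lemma is that its integral bounds are proportional to $|k\cdot\nu|$, rather than to $|k|$.

\begin{lemma}\label{l.layer}
Let $x_i$ be good. Write $\nu=\nu_i$, $B'=B_{10r_1}(x_i)$, $\beta(s)=b(\nu,s^{-1/2})$ and $G=\grad u-\nu-\grad\chi_\nu$. Let $k\in\Gamma$ with $|k|\lessapprox1$, and put $n=|k\cdot\nu|+r_1^{-1/2}$. Then $|(U\Delta U_k)\cap B'|\lesssim nr_1^{d-1}$. If $n\lesssim1$, then also:
\begin{enumerate}[label=(\roman*)]
\item $\int_{B'\cap\{t\le s\}}|v_k|\lesssim snr_1^{d-1}$ for $1\le s\lesssim r_0$;
\item $|v_k|\lesssim n+\beta(t)$ and $\|G\|_x\lesssim\beta(t)/t$ in $B'\cap\{t\lesssim r_0\}$;
\item $|\int Y_k\cdot\xi|\lesssim\B(\nu)nr_1^{d-1}$ if $\xi$ is supported in $B_{5r_1}(x_i)\cap\{t\lesssim r_0\}$ and $|\xi|+r_0|\grad\xi|\le1$.
\end{enumerate}
\end{lemma}

\medskip
{\bf Step 3.} (No energy above the layer) A comparison argument shows that $\grad h$ is concentrated in the layer, where Step 2 controls it.

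\begin{lemma}\label{l.bulk}
If $\alpha$ is admissible, then $\int\alpha\E+\int_{\{t\lesssim r_0\}}\alpha|\grad h|\lesssim R^{d-1}$.
\end{lemma}

By \eqref{e.energy} this gives $|\F(U)-\F_0|\lesssim R^{d-1}$, which is the second assertion of Theorem \ref{t.aug}.

\medskip
{\bf Step 4.} (One linear functional for all translations) Define a linear functional $\T_*$ on Lipschitz fields by setting, for $k=\sum k^i\gamma_i\in\R^d$ and scalar $\phi$,
\[
\T_*(k\phi)=\int\Big[\zeta\big(\bar ek-2(k\cdot\grad\bar u)p\big)+(1-\zeta)\sum_ik^iT_{\gamma_i}\Big]\cdot\grad\phi .
\]
By \eqref{e.hom},
\begin{equation}\label{e.TT}
|\T_*(\Phi)-\T(\Phi)|\lesssim\int(D+\zeta|\grad h|\one_Z)|\grad\Phi| .
\end{equation}
Since the $\N_{\gamma_i}$ are local, so is $\T_*$: it is zero on fields which vanish within distance $3r_0$ of $\partial U$.

\begin{lemma}\label{l.stress}
Let $k\in\Gamma$ with $|k|\lessapprox1$, and let $|\grad^n\phi|\le Lr_0^{1-n}$ for $n=1,2,3$. Then
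\[
\Big|\N_k(\phi^k)-\T_*(k\phi)-\int Y_k\cdot(\zeta\grad\phi)^k\Big|\lessapprox Lr_0^{-1}R^{d-1}.
\]
\end{lemma}

\medskip
{\bf Step 5.} (Short waves and tangential fields) Write $\Phi^\perp=\Phi\cdot\theta$.

\begin{proposition}\label{p.short}
Let $\omega=(\log R)^{-A}$ with $A\ge5$ universal, and let $\alpha$ be admissible. Suppose that on $\{||x|-R|\le\omega R\}$
\[
|\grad\Phi^\perp|+\frac{|\Phi^\perp|}{\omega R}+\omega|\grad\Phi|+\frac{|\Phi|}R\lesssim\alpha .
\]
Then $|\T_*(\Phi*\varrho_{r_0})|\lesssim R^{d-1}$.
\end{proposition}

\medskip
{\bf Step 6.} (Long waves) Let $K=\log^{15}R$ and $\omega_1=(\log R)^{-A_1}$, where $A_1$ is a large universal constant. For $f$ on $\Sp$ let $\hat f$ be its $1$-homogeneous extension, and put
\[
\Xi_f=\grad(\hat f*\varrho_{\omega_1R}),\qquad\mathcal S(f)=R^{2-d}\,\T_*(\Xi_f*\varrho_{r_0}).
\]
Euler's relation gives $x\cdot\Xi_f=\hat f*\varrho_{\omega_1R}+\sum_j\partial_j\hat f*(y_j\varrho_{\omega_1R})$. With $f_1=\mathsf A_{\omega_1}(\grad\hat f)$ we therefore have, for $|x|\sim R$,
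\begin{equation}\label{e.Xi}
|\Xi_f|+\omega_1R|\grad\Xi_f|+R|\grad\Xi_f^\perp|\lesssim f_1,\qquad\big|\Xi_f^\perp-|x|^{-1}\hat f*\varrho_{\omega_1R}\big|\lesssim\omega_1f_1 .
\end{equation}
Let $\mathcal P$ be the class of $\phi$ such that $\hat\phi$ is continuous and piecewise linear, with gradients in $\Gamma\cap B_K$. Put
\[
\mathcal Q(\phi)=1+\|\phi\|_{H^{1/2}(\Sp)}^2+\int_\Sp|\phi||\grad\hat\phi|\lesssim1+\|\phi\|_2\|\phi\|_{H^1(\Sp)} .
\]

\begin{proposition}\label{p.poly}
For each $\phi\in\mathcal P$ there is $w\ge0$, with $W=\{w>0\}$, such that
\begin{gather*}
\J(w)-\J(u)\le R^{d-2}\big(\mathcal S(\phi)+C\mathcal Q(\phi)\big),\qquad\int(w-u)^2\lesssim R^d(1+\|\phi\|_2^2),\\
R^{1-d}|W\Delta U|\lesssim\|\phi\|_1+\log^{-5}R,\qquad\Big|R^{1-d}(|W|-|U|)-\int_\Sp\phi\Big|\le\log^{-5}R .
\end{gather*}
\end{proposition}

Apply this to $\pm\phi$ and use \eqref{e.AM}. We get
\begin{equation}\label{e.SP}
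|\mathcal S(\phi)|\lesssim\mathcal Q(\phi)+\kappa R\|\phi\|_1\qquad\text{for }\phi\in\mathcal P .
\end{equation}
The class $\mathcal P$ is rich enough for this to control $\mathcal S$ on all functions.

\begin{corollary}\label{c.long}
$|\mathcal S(f)|\lesssim(1+\kappa R)\|f\|_{W^{1,4d}(\Sp)}$ for all $f$.
\end{corollary}

\medskip
{\bf Step 7.} (Conclusion) Let $|\grad\Phi|+|\Phi|/R\lesssim\alpha$ in $B_{2R}$, with $\alpha$ admissible. We claim that
\begin{equation}\label{e.EL}
|\T(\Phi)|\lesssim(1+\kappa R)R^{d-1}.
\end{equation}
By \eqref{e.TT} and Lemma \ref{l.bulk} we may replace $\T$ by $\T_*$. Let $f(\theta)=\Phi^\perp(R\theta)$, so that $|\grad\hat f|\lesssim R\alpha$. We split
\[
\Phi=(\Phi-\Phi*\varrho_{r_0})+(\Phi-\Xi_f)*\varrho_{r_0}+\Xi_f*\varrho_{r_0}.
\]
By locality, the first field may be cut off to a field $\Phi'$ supported in $\{t\lesssim r_0\}$, with $|\grad\Phi'|+|\Phi'|/r_0\lesssim\alpha$. By \eqref{e.TT}, \eqref{e.lin} and Lemma \ref{l.bulk},
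\[
|\T_*(\Phi')|\lesssim\int_{\{t\lesssim r_0\}}\alpha\big(\E+|\grad h|\one_Z+R^{-c_1}\big)\lesssim R^{d-1}.
\]
By \eqref{e.Xi} and the pointwise Poincar\'e inequality, $\Phi-\Xi_f$ satisfies the hypothesis of Proposition \ref{p.short}, with $\omega=\omega_1$ and the maximal function of $\alpha$. The third field is covered by Corollary \ref{c.long}. This proves \eqref{e.EL}.

Finally apply Lemma \ref{l.dual} with $r=r_1$. Near $x_i$, a rotation with $|O-I|\le r_1/R$ moves points by at most $2r_1$, and by $O(1)$ in the direction $\nu_i$. So $|Z\Delta OZ|\lesssim R^{d-1}$, by Lemma \ref{l.order}(i) and (ii). With \eqref{e.EL} and Lemma \ref{l.bulk} we obtain $M\lesssim1+\kappa R$. This proves Theorem \ref{t.aug}. \qed

\subsection{Proof of Lemma \ref{l.order}}
Fix $k$ with $0<|k|\le200r_1$. Let $v=(u-u_k)_+$, $w=\max(u,u_k)=u_k+v$ and $s=R^{1/4}$. Let $\psi=\psi_1\psi_2$ be a product of cutoff functions chosen as follows. The function $\psi_1$ is $1$ on $\{k\cdot x\ge-|k|s^2\}$ and $0$ on $\{k\cdot x\le-2|k|s^2\}$. The function $\psi_2$ is $1$ on $\{t\le s\}$ and $0$ on $\{t\ge2s\}$.

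The function $f=\psi(v-u_k)$ vanishes outside $U\cup U_k$, and satisfies $|f|\lesssim s$ and $\int|\grad f|^2\lesssim sR^{d-1}$. We have $\J(w)+\J(\min(u,u_k))=2\J(u)$. Add the inequalities \eqref{e.AM} for $w\pm s^{-2}f$ and for $\min(u,u_k)$. This gives
\[
|Q(w,f)|\lessapprox(s^{-1}+s^2|k|^2/R)R^{d-1}.
\]
On the other hand $Q(u_k,\psi u_k)=0$, and so
\[
Q(w,f)=\int\psi(a\grad v\cdot\grad v-\lambda v^2)+\int(v\,a\grad w-u_ka\grad v)\cdot\grad\psi .
\]
Where $v>0$ we have $u_k\lesssim t$. By \eqref{e.vk}, the terms containing $\grad\psi_1$ are $O(|k|s^{-1}R^{d-1})$. On the support of $\psi_1\grad\psi_2$ we have $k\cdot p\lesssim|k|R^{-1/2}$, hence $v\lesssim|k||\grad h|+|k|^2/s$. So the terms containing $\grad\psi_2$ are bounded by
\[
C|k|^2\int_{\{t\sim s\}}\big(s^{-1}|\grad h|+s^{-2}+D\big)\lessapprox|k|^2s^{-1/2}R^{d-1},
\]
where we used \eqref{e.D}. We conclude that $\int\psi|\grad v|^2\lessapprox|k|^2R^{d-1-1/8}$.

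Sum over $k$. For all but $R^{-1/20}(R/r_1)^{d-1}$ points $x_i$, we get $\int_{B_{200r_1}(x_i)}|\grad v|^2\le R^{-1/20}$ whenever $k\cdot x_i\ge0$. Since $v$ is H\"older continuous and $v(x_i)=0$, it follows that $v\le\ep:=r_1^CR^{-c}$ in $B_{100r_1}(x_i)$. Here $C$ and $c$ do not depend on $c_2$. In that ball $U\setminus U_k\subset\{0<u\le\ep\}$, and the last set has total measure at most $C\ep R^{d-1}$. For small $c_2$ this proves (i).

For (ii) put $x_i=0$ and $\nu=\nu_i$. Then $u(x+k)\ge u(x)-r_1^{-1}$ when $k\cdot\nu\ge0$. A point with $\nu\cdot x\le0$ can be moved by such a $k$ into $B_C$, so $u(x)\lesssim1$. By Lemma \ref{l.reg}(i), $u=0$ on $\{\nu\cdot x\le-C\}$. If $u$ had a zero with $\nu\cdot x>2C$, the same argument at that point would give $u=0$ near the origin, which is false. To bound $v_k$, choose $l^\pm\in\Gamma$ with $l^-\cdot\nu\le k\cdot\nu\le l^+\cdot\nu$ and $|l^\pm|\le C+|k\cdot\nu|$. Then $u(x+k)$ lies between $u(x+l^-)$ and $u(x+l^+)$, up to $r_1^{-1}$.

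By (ii), an ordered point with $||x_i|-R|\ge H$ contributes $cHr_1^{d-1}$ to $|U\Delta B|$. So (iii) follows from $M+X\lessapprox1$. \qed

\subsection{Proof of Lemma \ref{l.layer}}
Put $x_i=0$. Let $f$ be a cutoff function for $B'$ at scale $r_1$. Let $F$ be $\one_U$ or $\min(u/s,C)$; in the first case read $s=1$. By the ordering, $F(\cdot-k)-F$ has one sign, up to an error $O(r_1^{d-2})$ in $L^1$. Its integral against $f$ is $\int(f(\cdot+k)-f)F$. Outside a slab of width $Cs$, the function $F$ is a multiple of $\one_{\{\nu\cdot x>0\}}$. So the integral is $O((|k\cdot\nu|+|k|s/r_1)r_1^{d-1})$. This proves the volume bound and (i).

\emph{Proof of (ii).} Only $t\ge C$ needs an argument. The argument has two passes, and the radius decreases from $30r_1$ to $10r_1$ along the way. Let $\Sigma_s$ be the disc in $\{\nu\cdot x=s\}$ of the current radius, where $C\le s\le r_1$. Suppose that, for some $o\ge s^{-1/2}$,
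\[
|v_l+l\cdot\nu|\le o\quad\text{at heights }\sim s,\text{ whenever }|l\cdot\nu|\lesssim1\text{ and }|l|\le60r_1 .
\]
By Lemma \ref{l.order} this holds with $o=C$. By \eqref{e.AL} it implies $\|\grad v_l\|_x\lesssim o/s$ on $\Sigma_s$. Hence $D\lesssim o/s$ there, and $\grad\bar u$ oscillates by at most $Co/s$ on $\Sigma_s$.

It remains to find the mean of $\grad\bar u$ on $\Sigma_s$. Its tangential part is $O(1/r_1)$, because $\bar u$ has bounded oscillation on $\Sigma_s$. In particular the tangential part of $\sigma$ is $O(1/s)$. Since $\dv\sigma=-\lambda\bar u$, the mean of $\sigma\cdot\nu$ over $\Sigma_s$ is independent of $s$, up to $O(r_1^{-1}\log r_1)$. As $x_i$ is good, this mean is $1+O(r_1^{-1/4})$ for some $s\in[r_1/2,r_1]$. By \eqref{e.hom} we conclude that
\[
\|G\|_x\lesssim o/s+r_1^{-1/4}\quad\text{on }\Sigma_s .
\]

With $o=C$ we get $\|G\|_x\lesssim1/s$ for $s\lesssim r_0$. Hence $|v_l+l\cdot\nu|\lesssim s^{-1/2}$ for $|l|\lesssim s^{1/2}$. Given any $l$ with $|l\cdot\nu|\lesssim1$, there are $l^\pm\in\Gamma$ with $|l^\pm|\lesssim s^{1/2}$ and $0\le\pm(l^\pm-l)\cdot\nu\lesssim\beta(s)$. By the ordering, we may now take $o=C\beta(s)$. Since $\beta(s)/s\gtrsim s^{-3/2}\gtrsim r_1^{-1/4}$, this proves (ii).

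\emph{Proof of (iii).} We may replace $p$ by $\nu$. Split $\xi$ into a part supported in $\{t\ge C\}$ and a part supported in $\{t\le2C\}$, with $C$ large.

In $\{t\ge C\}$ the function $v_k$ solves the equation. Its supremum and $H^1$ norm on a cell are therefore bounded by its $L^1$ norm nearby. Write $a\grad u-\nu=aG+g$, where $g$ is periodic with mean zero, and likewise for $u_k$. By (i) and (ii), the term $aG$ contributes at most $Cnr_1^{d-1}\sum_s\beta(s)$, the sum being over dyadic $s\lesssim r_0$. This sum is at most $C\B(\nu)$.

Each component of $g$ has the form $\dv(a\grad\Psi)$ with $\Psi$ periodic in $H^1_{\rm loc}$. If $f$ is the corresponding component of the first part of $\xi$, then
\[
\int fv_k\dv(a\grad\Psi)=\int(\Psi a\grad v_k-v_ka\grad\Psi)\cdot\grad f-\lambda\int\Psi fv_k .
\]
Here $|\grad f|\lesssim\one_{\{t\lesssim1\}}+r_0^{-1}\one_{\{t\lesssim r_0\}}$. By (i) the right side is $O(nr_1^{d-1})$.

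For the second part it suffices to show that $\int_{B_{6r_1}\cap\{u\le C_1\}}|v_k||\grad u|^2\lesssim nr_1^{d-1}$ for a large constant $C_1$. The same bound for $-k$ then handles $\grad u_k$. Let $F\ge0$ be smooth, with $F(s)=s^2/2$ for $s\le C_1$ and $F=0$ for $s\ge2C_1$. Let $f$ be a cutoff function between $B_{6r_1}$ and $B_{8r_1}$. We have $Q(u,fF'(u)v_k)=0$ and $Q(v_k,fF(u))=-\int fF(u)\,d\pi_k$. Subtracting,
\[
\int fv_kF''(u)\,a\grad u\cdot\grad u=\int fF(u)\,d\pi_k+O(r_1^{d-2}).
\]
If $k\cdot\nu\le0$, then $v_k\ge-r_1^{-1}$. Thus $u\le r_1^{-1}$ on $\partial U_k$, and the integral on the right is $O(r_1^{d-2})$. If $k\cdot\nu\ge0$, then $v_k\le r_1^{-1}$, and we use only that this integral is nonnegative. In both cases
\[
\int_{\{u\le C_1\}}f|v_k||\grad u|^2\lesssim\int_{\{C_1\le u\le2C_1\}}f|v_k||\grad u|^2+r_1^{d-2}.
\]
The function $v_k$ solves the equation near $\{C_1\le u\le2C_1\}$. So (i) bounds the right side by $Cnr_1^{d-1}$. \qed

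\subsection{Proof of Lemma \ref{l.bulk}}
Near a good point and for $t\lesssim r_0$, Lemma \ref{l.layer}(ii) and \eqref{e.D} give $|\grad h|\lesssim\beta(t)/t$ and $\E\lesssim t^{-2}$. So the layer contributes at most $CR^{d-1}\|\alpha\B\|_1\lesssim R^{d-1}$. In view of \eqref{e.D}, it remains to show that $\int_{\{t\ge3r_0\}}|\grad h|^2$ is negligible.

We work in $B_{(1+c)R}$. Let $w_0=u_0+\chi\cdot p$ and $\tilde h=u-w_0$. By \eqref{e.hom} and \eqref{e.Poin}, $\int_U|\grad\tilde h|^2\lessapprox R^{d-1}$, and $\lambda\int_{U\cup B}(1+\tilde h^2)$ is negligible. Since $\grad h=\av{\grad\tilde h}+O(1/R)$, it suffices to show that $\int(1-\zeta)|\grad\tilde h|^2$ is negligible. The flux corrector and the bound on $\lambda-\lambda_0$ give
\begin{equation}\label{e.w0}
\Big|\int a\grad w_0\cdot\grad f-\lambda u_0f\Big|\lessapprox R^{d/2-1}\|\grad f\|_{L^2}\qquad\text{for }f\in H^1_0(B_{(1+c)R}).
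\end{equation}
The right side is negligible when $\int|\grad f|^2\lessapprox R^{d-1}$.

Let $H=r_0^{1/4}$. Test \eqref{e.w0} and the equation for $u$ with $1-\zeta$ times the truncation of $\tilde h$ at $\pm2H$. Up to negligible terms,
\[
\int_{\{|\tilde h|\le2H\}}(1-\zeta)|\grad\tilde h|^2\lesssim H\int|\grad\zeta||\grad\tilde h|\lessapprox Hr_0^{-1/2}R^{d-1},
\]
and this is negligible.

For the set $\{|\tilde h|>2H\}$ we use, for $s\in[H,2H]$, the competitor
\[
w_s=\min\big(\max(u,(w_0-s)_+),(w_0+s)_+\big),\qquad W_s=\{w_s>0\}.
\]
We have $W_s\Delta U\subset U\Delta B$ and $|w_s-u|\lesssim R^{1-c_1}$. By \eqref{e.AM}, $\J(u)-\J(w_s)$ is bounded above by a negligible quantity. Completing the square,
\begin{align*}
\J(u)-\J(w_s)={}&\int_{U\cap\{|\tilde h|>s\}}a\grad\tilde h\cdot\grad\tilde h+\int\big(2a\grad w_0\cdot\grad(u-w_s)-\lambda(u^2-w_s^2)\big)\\
&+\int(1-a\grad w_0\cdot\grad w_0)(\one_U-\one_{W_s}).
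\end{align*}
The second integral is negligible by \eqref{e.w0}.

We average the third integral over $s$ and estimate it cell by cell. Only the $\lessapprox R^{d-1}$ cells which meet $U\Delta B$ contribute. On each of them, $1-a\grad w_0\cdot\grad w_0$ has bounded $L^1$ norm and mean $O(R^{-c_1})$. If the cell does not meet $\partial U$, the average of $\one_U-\one_{W_s}$ over $s$ oscillates by $O(1/H)$ on it. So these cells contribute a negligible amount. A cell which meets $\partial U$ contributes only if its distance from $\partial B$ is at least $H/2$. By Lemma \ref{l.order} the number of such cells is negligible. Hence $\int_{U\cap\{|\tilde h|>2H\}}|\grad\tilde h|^2$ is negligible. \qed

\subsection{Proof of Lemma \ref{l.stress}}
We first show that on $\{t\ge r_0\}$ the field $T_k$ is linear in $k$, up to $O(|k|^3t^{-2})$. By Lemma \ref{l.reg}, $\grad^2\bar e$, $\grad^2\sigma$ and $\grad^3\bar u$ are $O(t^{-2})$. So the first term of \eqref{e.Tk} is $k\bar e(x)$, up to the stated error.

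The second term is a product of two averages plus their covariance. The differences are centered at $x$, so the product is $-2(k\cdot\grad\bar u(x))\sigma(x)$, up to the same error. For the covariance, let $q=\grad\bar u(x)$ and $q'=-\grad^2\bar u(x)k$. By Lemma \ref{l.corr}, in $L^2$ near $x+k/2$,
\[
v_k(y)={\rm const}+q'\cdot y+\chi_{q'}(y)+O(|k|^2t^{-2}),\qquad a\grad(u+u_k)=2a(q+\grad\chi_q)+O(|k|/t).
\]
Linear and periodic functions have covariance zero. So the covariance is $2\av{\chi_{q'}a(q+\grad\chi_q)}+O(|k|^3t^{-2})$, and its main term is linear in $k$. Since $\int_{\{t\ge r_0\}}t^{-2}\lesssim r_0^{-1}R^{d-1}$, this takes care of $\int(1-\zeta)T_k\cdot\grad\phi$.

In $\int\zeta T_k\cdot\grad\phi$ write $v_ka\grad(u+u_k)=Y_k+2pv_k$. The term $Y_k$ gives the integral in the statement. Up to $O(|k|/R)$, what remains of $T_k$ is
\[
\int_{-1/2}^{1/2}\big(k\,\bar e(x+sk)-2p(x)\,k\cdot\grad\bar u(x+sk)\big)\,ds .
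\]
Move the average in $s$ onto the test function, whose second derivatives are $O(Lr_0^{-2})$. The cost of removing it is $O(|k|^3Lr_0^{-2}\cdot r_0R^{d-1})$. \qed

\subsection{Proof of Proposition \ref{p.short}}
By locality we may cut $\Phi$ off to the annulus in the statement. Then split it with a partition of unity on $\Sp$ at scale $\omega$. Each piece satisfies the same hypothesis.

Consider a piece supported within $C\omega R$ of $R\theta_0$, and let $\mathcal C$ be the cap of radius $C\omega$ around $\theta_0$. Expand the piece in the basis \eqref{e.basis} for $|\cdot|_{\theta_0,\omega}$. Let $k\phi$ be one of the $d$ terms, mollified at scale $r_0$, and let $n=|k|_{\theta_0,\omega}$. Then
\[
|k|\lesssim\omega^{-1},\qquad|k\cdot\theta|+\omega\lesssim n\lesssim b(\theta,\omega)\ \text{ on }\mathcal C,\qquad|\grad\phi|+\frac{|\phi|}{\omega R}\lesssim\frac\alpha n .
\]
Take $\ep=1/n$ in \eqref{e.N}, and note that $(\kappa R+|k|)\omega\lesssim1$. This gives
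\[
|\N_k(\phi^k)|\lesssim n^{-1}\int_{\{\phi^k\ne0\}}\alpha^2\mathcal W_k .
\]
Near a good point, Lemma \ref{l.layer} bounds the integral of $\mathcal W_k$ over $\{t\le r_0\}$ by
\[
Cnr_1^{d-1}\sum_{s\le r_0\ {\rm dyadic}}(n+\beta(s))\lesssim nr_1^{d-1}(\B+n\log R).
\]
On $\{t\ge r_0\}$ we have $v_k^2\lesssim n^2+|k|^4(|\grad h|^2+t^{-2})$ by \eqref{e.vk}. We use \eqref{e.ray} for the first term. The others give negligible contributions. With Lemma \ref{l.stress} and Lemma \ref{l.layer}(iii) we arrive at
\[
|\T_*(k\phi)|\lesssim R^{d-1}\int_{\mathcal C}\alpha^2\big(\B+b(\cdot,\omega)\log R\big)+\text{negligible}.
\]
Sum over the $\lessapprox1$ caps. By Lemma \ref{l.dio}, $\|b(\cdot,\omega)\|_{2d}\log R\lesssim\omega^{1/4}\log R\lesssim1$. H\"older's inequality finishes the proof. \qed

\subsection{Proof of Proposition \ref{p.poly}}
Write $\omega=\omega_1$. Let $\epsilon$ denote any quantity bounded by $K^C\omega^c$, with $C$ and $c$ independent of $A_1$. At the end we choose $A_1$ so that all of these are at most $\log^{-5}R$. Indices $k,l$ range over $\Gamma\cap B_K$.

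Let $C_k=\{\grad\hat\phi=k\}$. Let $I(x)$ be the set of $k$ such that $C_k$ meets $B_{C\omega R}(x)$. Since $\hat\phi$ is continuous, $k\cdot\theta=\phi(\theta)+O(K\omega)$ for $k\in I(x)$ and $|x|\sim R$. So if $k,l\in I(x)$, then $x$ lies in the strip
\[
\Sigma_{k-l}=\{|(k-l)\cdot\theta|\le CK\omega\}.
\]

\emph{1. An estimate on strips.} Let $\mathcal A=\{|x|\ge R-3\omega R\}$. For $0<|j|\le2K$ we claim that
\begin{equation}\label{e.strip}
\frac1{\omega R}\int_{\Sigma_j\cap\mathcal A}\Big(\frac{\|v_j\|_x}t+\|\grad v_j\|_x+\one_{U\Delta U_j}\Big)dx\le\epsilon R^{d-2}.
\end{equation}
There are at most $CK\omega(R/r_1)^{d-1}$ good points near $\Sigma_j$. At each of them Lemma \ref{l.layer} applies with $n\lesssim K\omega$. On $\{t\le r_0\}$ it bounds the first and third terms by $Cnr_1^{d-1}\log R$. By \eqref{e.AL} and the local boundedness of solutions, it bounds the second term on $\{C\le t\le r_0\}$ in the same way.

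Where $t\le C$, Caccioppoli's inequality, the bound on $\pi$ and H\"older continuity give
\[
\|\grad v_j\|_x^2\lesssim\sup_{B_C(x)}|v_j|\lesssim\|v_j\|^c_{L^1(B_{2C}(x))}.
\]
By Jensen's inequality this part contributes $Cn^cr_1^{d-1}$. Finally, on $\{t\ge r_0\}$ we have $|v_j|\lesssim K\omega$ and $\|\grad v_j\|_x\lesssim K/R$, up to terms with negligible contribution; see \eqref{e.vk} and \eqref{e.D}. With \eqref{e.ray} this proves \eqref{e.strip}.

\emph{2. The competitor.} Let $\mathsf y$ be a random vector with density $\rho*\varrho_{\omega R}$, and let $\tau=\max(t,2K)$. Put
\[
\eta_k(x)=(\one_{C_k}*\varrho_{\tau(x)})(x-\mathsf y),\qquad\tilde v=\sum_k\eta_kv_k .
\]
The $\eta_k$ form a partition of unity with $|\grad\eta_k|\lesssim1/t$. At $x\in\mathcal A$ only the indices in $I(x)$ occur. The cones $C_k$ are bounded by the hyperplanes $(k-l)^\perp$. So, except with probability $K^Ct/(\omega R)$, one of the $\eta_k$ equals $1$ near $x$.

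Let $\Psi=\phi(\theta)$ outside $B_{R-2\omega R}$, and extend $\Psi$ harmonically inside. Let $\zeta_1$ be a radial cutoff function which rises from $0$ to $1$ between the radii $R-2\omega R$ and $R-\omega R$. Let $\zeta_2$ do the same between $R-\omega R$ and $R-\omega R/2$. Define
\[
V=\zeta_1\tilde v+(1-\zeta_1)\Psi,\qquad w=u+V .
\]
Then $w\ge0$ and $\int V^2\lesssim R^d(\|\phi\|_2^2+\epsilon)$.

Within distance $K$ of $\partial U$, the expectation of $\eta_k$ is $\av{\bar\eta_k}$, where $\bar\eta_k=\one_{C_k}*\varrho_{2K}*\varrho_{\omega R}$. Off the strips, $w=u_k$ near $\partial U$, with $k=\grad\hat\phi(\theta)$. So the volume bound of Lemma \ref{l.layer} gives $|W\Delta U|\lesssim R^{d-1}(\|\phi\|_1+\epsilon)$ and
\[
|W|-|U|=\sum_k\int_U\big(\av{\bar\eta_k}(\cdot+k)-\av{\bar\eta_k}\big)+O(\epsilon R^{d-1}).
\]
Replacing $U$ by $B$ in this sum makes a negligible error. The sum then equals $R^{d-1}(\int_\Sp\phi+O(\epsilon))$. These bounds hold for every $\mathsf y$. It remains to bound the expectation of $\J(w)-\J(u)$.

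\emph{3. The seams.} Put $g=\zeta_2\tilde v$. Then $Q(w)=2Q(u,g)+Q(\tilde v,g)+Q(V,(1-\zeta_2)V)$, and
\[
Q(\tilde v,g)=\sum_kQ(v_k,\eta_kg)+\sum_k\int(v_ka\grad g-g\,a\grad v_k)\cdot\grad\eta_k .
\]
Since $\sum\eta_k(\tilde v-v_k)=0$, and $\tilde v-v_k=w$ on $\partial U_k$,
\[
\sum_kQ\big(v_k,\zeta_2\eta_k(\tilde v-v_k)\big)=-\sum_k\int\eta_kw\,d\pi_k\le0 .
\]
Therefore
\begin{equation}\label{e.split}
\begin{split}
\J(w)-\J(u)\le{}&\sum_k\N_k(\eta_k)+Q(V,(1-\zeta_2)V)\\
&+\sum_k\int(v_ka\grad g-g\,a\grad v_k)\cdot\grad\eta_k+\int\Big(\one_W-\sum_k\eta_k\one_{U_k}\Big).
\end{split}
\end{equation}
Consider the second line. As $\sum\grad\eta_k=0$, we may replace $v_k$ by $v_k-v_l=v_{k-l}(\cdot-l)$, for any $l\in I(x)$. We have $|g|\lesssim K$ and $|\grad g|\le\sum|\grad v_k|+K^C/t$. The integrands vanish except with probability $K^Ct/(\omega R)$. By \eqref{e.vk} and \eqref{e.strip}, the second line has expectation $O(\epsilon R^{d-2})$.

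\emph{4. The interior.} In the shell $\{R-2\omega R\le|x|\le R-\omega R/2\}$ we have $D\lesssim1/R$, by \eqref{e.D}. So $|\grad^2h|\lesssim1/R$ there, and by interpolation $|\grad h|\le R^{-c}$. Hence $v_k=\phi+O(K\omega)$ and $\|\grad v_k\|_x\lesssim|k|/R$ for $k\in I(x)$. It follows that $\|\grad V\|_x\le K^C/R$ in the shell, whose volume is $O(\omega R^d)$. On the support of $\grad\zeta_2$ and off the strips, $V=v_k$ with $k=\grad\hat\phi(\theta)$. Thus
\[
Q(V,(1-\zeta_2)V)\lesssim\int(1-\zeta_2)|\grad V|^2+\int|\grad\zeta_2||V||\grad V|\lesssim R^{d-2}\mathcal Q(\phi).
\]

\emph{5. The linear term.} By locality, $\sum\N_k(\eta_k)$ has expectation $\sum\N_k(\av{\bar\eta_k})$. Apply Lemma \ref{l.stress} to $\bar\eta_k(\cdot+k/2)$, with $L\sim1/(\omega R)$. By \eqref{e.TT} and \eqref{e.Tlog}, translating or mollifying $k\bar\eta_k$ at a scale at most $r_0$ changes $\T_*(k\bar\eta_k)$ by $O(R^{d-2-c})$. Where $t\sim r_0$ we have $|\av{Y_k}|\lesssim K^2(|\grad h|+1/t)$, so translating $\zeta$ by $k/2$ has the same cost. Since $\sum k\bar\eta_k=\Xi_\phi*\varrho_{2K}$, we get
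\[
\sum_k\N_k(\av{\bar\eta_k})=R^{d-2}\mathcal S(\phi)+\sum_k\int Y_k\cdot\av{\zeta\grad\bar\eta_k}+O(R^{d-2-c}).
\]
Localize the last sum with a partition of unity subordinate to the balls $B_{3r_1}(x_i)$. The fields $\av{\zeta\grad\bar\eta_k}$ are $O(1/(\omega R))$, are supported in the strips, and sum to zero. So near each $x_i$ we may fix $l\in I(x_i)$ and replace $Y_k$ by
\[
Y_k-Y_l=(u_k-u_l)(a\grad u_l+a\grad u_k-2p)-(u_k-u_l)a\grad v_l+v_la\grad(u_k-u_l).
\]
The first term is $Y_{k-l}(\cdot-l)+O(K^2/R)$, and Lemma \ref{l.layer}(iii) applies to it with $n\lesssim K\omega$. The other two are covered by \eqref{e.strip}. So the sum is $O(\epsilon R^{d-2})$.

The expectation of \eqref{e.split} is therefore at most $R^{d-2}(\mathcal S(\phi)+C\mathcal Q(\phi))$, and some $\mathsf y$ gives the required $w$. \qed

\subsection{Proof of Corollary \ref{c.long}}
Let $q=4d$, $\ep=(d-1)/q$ and $N_0=\log^5R$. Let $\|\mathcal S\|$ be the norm of $\mathcal S$ on $W^{1,q}(\Sp)$, which is finite. Apply Proposition \ref{p.short} to the tangential part of $\Xi_f$ with $\omega=\omega_1$, and to $\Xi_f^\perp\theta$ with $\omega=1/N_0$. By \eqref{e.Xi},
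\begin{equation}\label{e.tail}
|\mathcal S(f)|\lesssim\|f\|_{W^{1,q}}+N_0\|f\|_q .
\end{equation}

Let $\|f\|_{W^{1,q}}=1$. Mollifying at dyadic scales, write $f=f_\infty+\sum_{N\le N_0}f_N$, with $N$ dyadic and
\[
\|f_\infty\|_{W^{1,q}}+N_0\|f_\infty\|_q\lesssim1,\qquad\|f_N\|_{W^{1,q}}+N\|f_N\|_q\lesssim1,\qquad\|f_N\|_{C^2}\lesssim N^{1+\ep}.
\]
By \eqref{e.tail}, $|\mathcal S(f_\infty)|\lesssim1$.

Let $A\ge1$ be a universal constant, to be chosen. Put $g=AN^{1-\ep/4}f_N$ and $L=CAN^{2+\ep}$. If $C$ is large, then $L+g$ and $L$ are the support functions of convex bodies whose radii of curvature lie in $[L/2,2L]$. Let $\phi$ be the difference of the support functions of the convex hulls of the lattice points in these two bodies. Then $\phi\in\mathcal P$.

Write $b=b(\theta,L^{-1/2})$. In either body, the cap of depth $Cb$ in the direction $\theta$ contains a ball of radius $db$ for the norm $|\cdot|_{\theta,L^{-1/2}}$. So it contains a lattice point, and hence the vertex of the hull which is extreme in the direction $\theta$. The cap has diameter at most $C(Lb)^{1/2}$. Therefore $|\phi-g|\lesssim b$ and $|\grad\hat\phi-\grad\hat g|\lesssim(Lb)^{1/2}$. By Lemma \ref{l.dio},
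\[
\|\phi-g\|_q\lesssim N^{-\ep},\qquad\|\phi-g\|_{W^{1,q}}\lesssim L^{(1-\ep)/2}\lesssim A^{1/2}N^{1-\ep/2}.
\]
It follows that $\|\phi\|_2\lesssim AN^{-\ep/4}$ and $\mathcal Q(\phi)\lesssim A^2N^{1-\ep/2}$. Write $\mathcal S(g)=\mathcal S(\phi)+\mathcal S(g-\phi)$ and use \eqref{e.SP}. We obtain
\[
|\mathcal S(f_N)|\lesssim N^{-\ep/4}\big(A+\kappa R+A^{-1/2}\|\mathcal S\|\big),
\]
with a constant independent of $A$. Sum over $N$, and choose $A$ so large that the last term is absorbed. \qed

\section{From the augmented functional to the volume constraint}\label{s.volume}

The constrained and the unconstrained infimum of $\F$ agree at the scale $R^{d-2}$. The corresponding step in \cite{F} has an error of order $R^{d-1}$ times a power of $\log R$.

\begin{proposition}\label{p.volume}
$\inf_{|V|=m}\F(V)\le\inf\F+CR^{d-2}$.
\end{proposition}

We correct the volume of an almost minimizer in two stages.

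\subsection{Coarse correction}
By \eqref{e.Ek} there is a $\frac1R$-minimizer $U$ with $\F(U)\le\inf\F+R^{d-2}$. By Theorem \ref{t.aug}, the number $\Delta=R^{1-d}(m-|U|)$ is bounded. Put $y_j=\gamma_j\cdot x$ and
\[
\hat\psi_n=\big(\min\{y_2-ny_1,\ (n+1)y_1-y_2\}\big)_+ .
\]
The gradients of $\hat\psi_n$ lie in $\Gamma\cap B_{Cn}$. These functions are supported in disjoint wedges of opening $\sim n^{-2}$. On $\Sp$ we have $\psi_n\lesssim1/n$, $\int\psi_n\sim n^{-3}$ and $\|\psi_n\|_2\|\psi_n\|_{H^1}\lesssim n^{-2}$.

Choose bounded integers $c_n$ greedily, for dyadic $n\le\log^2R$, so that $\phi=\sum c_n\psi_n$ satisfies $|\int\phi-\Delta|\le\log^{-5}R$. Then $\phi\in\mathcal P$ and $\mathcal Q(\phi)\lesssim1$. Proposition \ref{p.poly}, \eqref{e.SP} and \eqref{e.Ray} give a set $W$ with
\begin{equation}\label{e.coarse}
\F(W)\le\inf\F+CR^{d-2},\qquad\big||W|-m\big|\lesssim R^{d-1}\log^{-5}R .
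\end{equation}
Apply \eqref{e.Ek} to $W$ with $\kappa=R^{-1}\log^5R$. This gives a $\kappa$-minimizer which also satisfies \eqref{e.coarse}. We call it $U$ again, and apply Section \ref{s.sharp} to it.

\subsection{Fine correction}
Let $k=\gamma_1$, $x_1=k\cdot x/|k|$ and $\omega=\log^{-2}R$. For $|s|\le\omega R$ put
\[
\eta_s=\min\Big(1,\frac{(x_1-s)_+}t\Big),\qquad\mathsf c(s)=\int_{\{0\le x_1-s\le t\}}\Big(\frac{v_k^2}{t^2}+\one_{U\Delta U_k}\Big).
\]
We claim that
\begin{equation}\label{e.cs}
\mathsf c(s)\le CR^{d-2}+\mathsf c'(s),\qquad\text{where }\mathsf c'\ge0\text{ and }\int\mathsf c'(s)\,ds=o(\omega^2R^{d-1}).
\end{equation}
Indeed $|k\cdot p|\lesssim|x_1|/R$, so the integrand of $\mathsf c(s)$ is at most
\[
C\big(R^{-2}+t^{-2}\E+\omega^2t^{-2}\one_{\{t\le\omega R\}}\big).
\]
The first term contributes $CR^{d-2}$. There are at most $C(R/r_1)^{d-2}$ good points near $\{x_1=s\}$. Near each of them $\E\lesssim t^{-2}$ on $\{t\le r_0\}$, so this region contributes at most $Cr_1^{d-2}(1+\omega^2\log R)$. Let $\mathsf c'(s)$ be the rest. Integration in $s$ multiplies the integrand by $t$. By \eqref{e.ray}, $\int\mathsf c'\lesssim\omega^3R^{d-1}\log R$, up to a negligible term. This proves \eqref{e.cs}.

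Call $s$ \emph{cheap} if $\mathsf c(s)\le2CR^{d-2}$, with $C$ as in \eqref{e.cs}. The function
\[
F(s)=-\int\min(1,(x_1-s)_+)(\one_{U_k}-\one_U)\,dx
\]
satisfies $|F'|\le\mathsf c$. So the values which it takes at points that are not cheap form a set of measure $o(\omega^2R^{d-1})$.

Let $F_B$ be the same function with $B$ in place of $U$. Then $\int|F-F_B|\,ds\lesssim|U\Delta B|\lessapprox R^{d-1}$, and $F_B(s)-F_B(0)\sim s^2R^{d-3}$ for $C\le|s|\le\omega R$. Hence $F$ decreases by $c\omega^2R^{d-1}$ across some subinterval of $[-\omega R,0]$, and increases by that amount across some subinterval of $[0,\omega R]$. Consider the first points of these intervals at which $F$ takes given values. Since $\log^{-5}R=o(\omega^2)$, we find for every $|\Delta'|\lesssim R^{d-1}\log^{-5}R$ two cheap points $s\le s'$ with $F(s')-F(s)=\Delta'$.

Put $\eta=\eta_s-\eta_{s'}$, $w=u+\eta v_k$ and $w'=u+(1-\eta)v_k$. Since $\N_k(1)=0$, \eqref{e.two} gives
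\[
\J(w)+\J(w')\le2\J(u)+CR^{d-2}.
\]
By \eqref{e.Ray} and \eqref{e.coarse}, $\J(w')\ge\J(u)-CR^{d-2}$. By \eqref{e.Ray} again, the set $W=\{w>0\}$ has $\F(W)\le\inf\F+CR^{d-2}$. Also $|W|=|U|+\Delta'+O(R^{d-2})$. Choose $\Delta'$ so that $m-CR^{d-2}\le|W|\le m$, and enlarge $W$ to volume $m$. This proves Proposition \ref{p.volume}. \qed

\subsection{Proof of Theorem \ref{t.main}}
By \eqref{e.Ek} and the second assertion of Theorem \ref{t.aug}, $\inf\F=\F_0+O(R^{d-1})$. With Proposition \ref{p.volume} this gives \eqref{e.eig}.

Now let $|U|=m$, $\delta=\delta_1(U,a)$ and $\kappa=\delta^{1/2}+R^{-1}$. We may assume $\kappa\le\frac1{10}$. By Proposition \ref{p.volume}, $\F(U)\le\inf\F+C\kappa^2R^d$. So \eqref{e.Ek} gives a $\kappa$-minimizer $U'$ with $|U\Delta U'|\lesssim\kappa R^d$. Theorem \ref{t.aug}, applied to $U'$, proves \eqref{e.main}. \qed

\appendix
\section{Proof of Proposition \ref{p.sharp}}
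For this $a$, linear functions are $a$-harmonic and $\bar a=I$.

\subsection{The eigenvalue}
Let $\Phi=\cos(2\pi x_1)f(|x|-R)\theta$, where $f\in C_c^\infty(-1,1)$ and $f(0)=1$. Transport $u_0\one_B$ by the map ${\rm id}+s\Phi$, and call the result $w_s$. Let
\[
j(s)=\int(a\grad w_s\cdot\grad w_s-\lambda_0w_s^2)+|\{w_s>0\}| .
\]
An integration by parts and stationary phase give $j(0)=|B|+o(R^{d-1})$. Since $\dv(ap)+\lambda_0u_0=O(1/R)$,
\[
j'(0)=-\frac12\int_{\partial B}\cos^2(2\pi x_1)\,\theta_2^2+O(R^{d-2})\le-cR^{d-1}.
\]
Also $|j''|\lesssim R^{d-1}$ near $0$. A small fixed $s$ gives $\inf\F\le\F_0-cR^{d-1}$, and Proposition \ref{p.volume} transfers this bound to volume $m$.

\subsection{The shape}
Suppose the second assertion fails. Then along a sequence $R\to\infty$ there are sets $U$, and balls $B'$ of radius $R$, with $\F(U)\le\inf\F+CR^{d-2}$ and $|U\Delta B'|=o(R^{d-1})$. By \eqref{e.Ek} we may assume that $U$ is an $R^{-1/2}$-minimizer. By averaging, there are points $x_R\in\partial B'$ such that $U-x_R$ converges locally in measure to a half-space $\Pi$. We can arrange that the normal $\nu$ of $\Pi$ is close to $(e_1+e_2)/\sqrt2$.

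Pass to a subsequence along which $x_R$ converges modulo $\Z^d$, and translate $a$ accordingly. By Lemma \ref{l.reg}, we may assume that $u(x_R+\cdot)$ converges locally uniformly to some $w\not\equiv0$ which vanishes outside $\Pi$. The identity $Q(u,\psi u)=0$, for cutoff functions $\psi$, shows that the convergence is strong in $H^1_{\rm loc}$. By \eqref{e.AM}, the pair $(w,\Pi)$ minimizes $\int a\grad w\cdot\grad w+|\Pi|$ under compact perturbations.

So $w$ is a positive $a$-harmonic function in $\Pi$ which vanishes on $\partial\Pi$. By the boundary Harnack principle, $w=c\dist(\cdot,\R^d\setminus\Pi)$. The free boundary condition then says that $c^2a(x)\nu\cdot\nu=1$ on $\partial\Pi$. But $a\nu\cdot\nu=1+\frac12\nu_2^2\cos(2\pi x_1+{\rm const})$ is not constant on $\partial\Pi$. \qed

\end{document}
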